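# The exact range of trapping exponents on fractal scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Yang and Gao inferred from two model families that trapping at a hub of a fractal scale-free network speeds up as the fractal dimension grows. They asked whether this holds for general networks and for other traps. We answer the question by finding all possible trapping exponents. For degree exponent $\gamma>2$, fractal dimension $d>1$ and a trap of degree $k$, the average trapping time on $N$ nodes can be of order $N^\theta+N/k$ for every $\theta$ from $\max\{2/d,(\gamma-2)/(\gamma-1)\}$ to $1+1/d$, and it never leaves this range. The whole range is attained even when the degree of every node is prescribed. We also show that the exponent they reported for the random hybrid networks is too small whenever those networks are random. Their qualitative conclusion for that family nevertheless holds, and we prove it.

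**PACS.** 05.40.Fb, 89.75.Hc, 05.60.Cd, 89.75.Da

## 1 Introduction

How the structure of a network affects transport is a basic question in network science. A standard test is the trapping problem, in which a random walker moves until it reaches a fixed node. The mean duration of the walk, averaged over starting nodes, is the average trapping time. It often grows as a power $N^\theta$ of the network size, and a smaller $\theta$ means a more efficient search.

Many real networks are both scale-free [1] and fractal [2]. Zhang, Yang and Gao [3] studied hub trapping on the $(x,y)$-flowers [4] and found $\theta=\ln(xy)/\ln(x+y)$. For a random hybrid of two flowers [5] with mixing probability $q$, they reported $\theta=\log_4[12/(3+q)]$. They concluded that, at a fixed degree sequence, $\theta$ decreases with the fractal dimension $d$. General networks and non-hub traps were left open.

Several related results are known. Tejedor, Bénichou and Voituriez [6] proved a lower bound of order $N/k$ for a trap of degree $k$, derived upper bounds from commute times, and gave examples with $\theta=2/d$. Hwang, Lee and Kahng [7] expressed the dependence on $k$ through the spectral dimension. Walk and spectral dimensions have since been computed for general edge-replacement rules [8,9]. These works do not determine which exponents a given degree sequence and fractal dimension allow. The closest result is Barlow's theorem [10] that infinite graphs with uniform volume growth of exponent $d$ can have exactly the walk dimensions in $[2,d+1]$. Uniform volume growth excludes hubs, and that theorem does not prescribe degrees.

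Here we show that, for any given scale-free degree sequence with mean degree above two and any trap of degree of order $N^\alpha$, the attainable exponents form exactly the interval
$$
\max\{2/d,\,1-\alpha\}\le\theta\le 1+1/d .
$$
The bounds are elementary and largely known. The new part is that nothing else constrains $\theta$ (Theorem 1). We then correct the treatment of the hybrid networks and prove that their true exponent decreases strictly with $q$ (Theorem 2).

## 2 Network models and their structure

All networks are finite, simple and connected, with $N$ nodes and $M$ edges. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors. The constants may depend on fixed parameters, but not on $N$, the trap or the length scale.

### 2.1 Fractal scale-free networks

Fix $\gamma>2$ and put $a=1/(\gamma-1)\in(0,1)$. A degree sequence $k_1\ge\dots\ge k_N\ge1$ is *scale-free* if
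$$
k_i\asymp (N/i)^a. \tag{1}
$$
This is the rank form of $P(k)\sim k^{-\gamma}$, and it implies $M\asymp N$. The sequence is *admissible* if, in addition, its sum is even and at least $(2+\delta)N$ for a fixed $\delta>0$. Large flowers and hybrid networks have admissible sequences.

Let $N_B(\ell)$ be the least number of balls of radius $\ell$ that cover the network. For $d>1$, we call a family of networks *$d$-fractal* if, for all $\ell\ge1$,
$$
\text{every ball of radius }\ell\text{ has }\gtrsim\min\{\ell^d,N\}\text{ nodes},\qquad N_B(\ell)\gtrsim N\ell^{-d}. \tag{2}
$$
Packing disjoint balls then gives the usual box-counting law $N_B(\ell)\asymp N\ell^{-d}$ for $\ell\le N^{1/d}$, and a diameter $\asymp N^{1/d}$. We write
$$
\theta_-=\max\{2/d,\,1-a\},\qquad \theta_+=1+1/d .
$$

Several of our networks grow from one edge in $n$ rounds. In each round, every edge is replaced by a *generator*: a network with two terminals and $m$ edges, in which no node meets all the edges. For the $(x,y)$-flower, the generator consists of two parallel paths of lengths $x$ and $y$.

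A *cell of height $j$* is the subgraph grown from one edge during the last $j$ rounds. It has $m^j$ edges and consists of $m$ cells of height $j-1$, its *children*. A node has *level $j$* if it is a non-terminal node of the generator that splits a cell of height $j$. The two initial nodes are given level $n$.

### 2.2 Construction and topology of skeletons

For each $\theta\in[\theta_-,\theta_+]$ we construct a sequence of *skeletons* with a marked hub $A$. They are $d$-fractal, satisfy (1), and have successive sizes of bounded ratio. Every edge has unit resistance.

**The case $\theta>\theta_-$.** Put $u=1/d$ and $z=\theta-1$, so that
$$
\max\{2u-1,-a\}<z\le u .
$$
Fix a large integer $m$. All cells of height $j$ are split by the same generator $\Gamma_j$, with terminal degree $\kappa_j$, terminal distance $L_j$ and terminal resistance $P_j$. We choose these inductively so that
$$
\frac{\kappa_1\cdots\kappa_j}{m^{aj}}\in[1,2],\qquad
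\frac{L_1\cdots L_j}{m^{uj}}\in[1,2],\qquad
\frac{P_1\cdots P_j}{m^{zj}}\in[1,3]. \tag{3}
$$

Set
$$
\kappa_j=\Big\lceil\frac{m^{aj}}{\kappa_1\cdots\kappa_{j-1}}\Big\rceil,\qquad
L_j=\Big\lceil\frac{m^{uj}}{L_1\cdots L_{j-1}}\Big\rceil,\qquad
r=\frac{m^{zj}}{P_1\cdots P_{j-1}}\in[m^z/3,m^z].
$$
The first two conditions in (3) follow. If $z<u$, let $w\ge1$ be the power of two with $r\le L_j/w<2r$. If $z=u$, let $w=1$. Let $b$ be the largest power of two not exceeding $\min\{w,\kappa_j\}$, and write $w=b2^h$.

Join each terminal to the roots of its own $b$ complete binary trees of depth $h$. Connect the $w$ leaves on one side to those on the other by disjoint paths of length $L_j-2h-2$. This length is positive because $h=O(\ln m)$. Add $\kappa_j-b$ pendant edges at each terminal. So far we have used at most
$$
wL_j+2\kappa_j=O(m^{2u-z}+m^a)=o(m)
$$
edges. Pendant edges at a non-terminal node bring the total to $m$, which completes $\Gamma_j$.

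By symmetry, $P_j=L_j/w$ if $b=w$. If $b<w$, then $L_j/w\le P_j\le L_j/w+4/b$, and $4/b\le 8/\kappa_j\le r$ for large $m$ because $z>-a$. Hence $r\le P_j\le3r$ when $z<u$, and $P_j=L_j$ when $z=u$. This proves (3).

The three products in (3) are the terminal degree, distance and resistance of a cell of height $j$. There are $\asymp m^{n-j}$ nodes of level $j$, each of degree $\asymp m^{aj}$, which gives (1).

A cell of height $j$ has $\asymp m^j$ nodes and diameter $\lesssim\sum_{i\le j}m^{ui}\asymp m^{uj}$. This gives the first half of (2). For the second half, take the midpoint of a terminal geodesic in each of the $m^{n-j}$ cells of height $j\ge1$. These points are at mutual distance $\gtrsim m^{uj}$.

**The case $\theta=\theta_-$.** We start from a discrete form of Laakso's space [11], on which Barlow's construction [10] also rests. Put $h_j=\lfloor(d-1)j\rfloor$ and $h=h_n$. The lattice has the $V=2^{n+h}\asymp2^{dn}$ nodes
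$$
(t,\omega),\qquad 0\le t<2^n,\quad \omega\in\{0,1\}^h .
$$
Join $(t,\omega)$ to $(t+1,\omega)$, forming $2^h$ *lines*. If $t$ is an odd multiple of $2^j$, also join $(t,\omega)$ to each $(t,\omega')$ obtained by changing one digit with index in $(h_j,h_{j+1}]$. The degrees are bounded.

Restrict $t$ to a dyadic interval of length $2^j$ and fix the digits beyond $h_j$. The resulting set has $2^{j+h_j}$ nodes and diameter at most $3\cdot2^j+h_j$. Conversely, in a ball of radius $2^j$ the coordinate $t$ takes at most three values divisible by $2^j$, so at most $h_j+3d$ digits vary. Lattice balls of radius $\ell\le 2^n$ therefore have $\asymp\ell^d$ nodes.

Let $\eta=(1-a)/4$. For $1\le i\le\eta V$, add a new node, called hub $i$, and join it to $\lceil(\eta V/i)^a\rceil$ lattice nodes with $1\le t\le2^{n-1}$. These numbers sum to at most $V/2$, so we can use each lattice node at most once. Let $A$ be hub 1. Finally, add a complete binary tree whose leaves are the nodes $(0,\omega)$, and join $A$ to all tree nodes at depth
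$$
h'=\min\{h,\lfloor a\log_2V\rfloor\}.
$$

The result has $\asymp V$ nodes and satisfies (1). For $\ell\ge2$, every ball of radius $\ell$ contains either a lattice ball of radius $\lfloor\ell/2\rfloor$ or $2^{\lfloor\ell/2\rfloor}$ tree nodes. A ball of radius at most $2^{n-4}$ that meets the quarter $t\ge\frac34 2^n$ is an unchanged lattice ball. These two observations give (2).

### 2.3 Imposing a prescribed degree sequence

Take an admissible sequence with $N$ large, and mark one entry $k_v$ as the trap. Fix a small $\varepsilon>0$ and choose a skeleton $S$ with $\asymp\varepsilon N$ nodes. In Steps 1–5, the implied constants do not depend on $\varepsilon$.

*Step 1: attach the trap.* Join a new node $v$ to $A$ by $k'=\lceil\varepsilon^ak_v\rceil$ disjoint paths of length two, and call the result $S'$. Since $k'\lesssim(\varepsilon N)^a$, the $i$th largest degree among the nodes other than $v$ is still $\asymp(\varepsilon N/i)^a$.

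*Step 2: assign the large degrees.* Assign $k_v$ to $v$. Assign the largest remaining prescribed degrees to the other nodes of $S'$, in order of rank. At each node, split the assigned degree as evenly as possible into integer *shares*, one for each incident edge. Shares at $v$ lie between $1$ and $\lceil\varepsilon^{-a}\rceil$. All other shares are $\asymp\varepsilon^{-a}$, hence at least 3.

*Step 3: assign the other degrees.* Deal the unused degrees cyclically, in decreasing order, to the edges of $S'$. Each edge receives $s$ or $s+1$ of them, where $s\asymp1/\varepsilon$. The $t$th degree that an edge receives has rank $\gtrsim t\varepsilon N$, so it is $\lesssim(s/t)^a$.

The dealt degrees total at least $(2+\delta)N-O(\varepsilon^{1-a}N)$. The totals on two edges differ by at most the largest dealt degree. For small $\varepsilon$, each edge therefore receives a total of at least
$$
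(2+\delta/2)s-O(s^a)\ge2(s+3). \tag{4}
$$
The *list* of an edge consists of its dealt degrees and its two shares.

*Step 4: correct parities.* The number of lists with odd sum is even. At each node other than $v$, order the incident edges and link consecutive ones. These links make the edge set of $S'$ a connected auxiliary graph, because $S'-v$ is connected.

Pair the odd lists by paths in this graph, and keep the links used an odd number of times. Across each kept link, transfer one unit between the two shares at the common node. All sums become even. Each share changes by at most 2, so it remains positive.

*Step 5: realize the lists.* By the Erdős–Gallai theorem [12], a list $e_1\ge\dots\ge e_\nu\ge1$ with even sum is the degree sequence of a simple graph if
$$
\sum_{t\le p}e_t\le p(p-1)+\sum_{t>p}\min\{e_t,p\}\qquad(1\le p\le\nu).
$$
Here $s+2\le\nu\le s+3$ and $e_1\lesssim s^a$. For $p>e_1$, the left side is at most $p(p-1)$. For $p\le e_1$, it is $\lesssim s^ap^{1-a}\lesssim s^{a(2-a)}$. Since $a(2-a)<1$, this is below $\nu-p$ for small $\varepsilon$.

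The realization can be made connected. By (4), a disconnected realization contains a cycle. Exchanging endpoints between an edge of that cycle and an edge of another component reduces the number of components.

Now replace each edge of $S'$ by its connected realization, identifying the two nodes that represent the shares with the ends of the edge. The resulting network $G$ is simple and has exactly the prescribed degrees.

From here on $\varepsilon$ is fixed, so each inserted piece has between 3 and $K=s+3$ nodes. Distances between nodes of $S$ change by a factor in $[1,K]$, and every node of $G$ is within $3K$ of $S$. Hence $G$ is $d$-fractal.

### 2.4 Generation and fractal dimension of hybrid networks

The hybrid network $H_n$ [3,5] grows from one edge in $n$ rounds. Independently for each edge, the generator is a *square*, $(x,y)=(1,3)$, with probability $q$, and a *diamond*, $(x,y)=(2,2)$, otherwise. Thus $m=4$, $N=2(4^n+2)/3$, and a node of level $j$ has degree $2^j$. Cells and nodes are specified by their addresses in the construction, which do not depend on the random choices.

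Let $R_n$, $C_n=1/R_n$ and $D_n$ be the terminal resistance, conductance and distance. They are concave, nondecreasing and homogeneous of degree one in the edge resistances, conductances and lengths, respectively. Jensen's inequality therefore gives
$$
\mathbb E[Z_{n+l}\mid H_n]\le Z_n\,\mathbb EZ_l\qquad (Z=R,\,C,\,D). \tag{5}
$$
The resulting submultiplicativity is known; see [13, Lemma 3.5] for $R$ and $C$. By Fekete's lemma, $(\mathbb EZ_n)^{1/n}$ converges to its infimum. We call the limit $\rho(q)$ for $R$ and $\lambda(q)$ for $D$.

To relate $\lambda$ to box counting, note that $D_{n+1}$ is the smaller of two path lengths, and so is at most their geometric mean. These lengths are independent given the first generator, and $xy\le4$. Hence $\|D_{n+1}\|_{2p}\le2\|D_n\|_p$. Since $D_n\le D_{n+1}$, iteration gives $\|D_n\|_p\le p\,\mathbb ED_n$ whenever $p$ is a power of two.

Any node of $H_j$ reaches a terminal by crossing at most one cell of each height. Thus
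$$
\|\operatorname{diam}H_j\|_p\le2(j+1)\,4^{j/p}p\,\mathbb ED_j .
$$
Given $\lambda'>\lambda$, choose $p$ with $4^{2/p}\lambda<\lambda'$. Markov's inequality gives $\mathbb P(\operatorname{diam}H_j>\lambda'^j)\le4^{-j}$ for large $j$. Cover each such exceptional cell node by node, and each other cell of height $j$ by one ball. This gives $\mathbb EN_B(\lambda'^j)\le2\cdot4^{n-j}$.

Conversely, the Paley–Zygmund inequality gives $\mathbb P(D_j\ge\lambda^j/2)\ge1/16$. If $\lambda>1$, the geodesic midpoints of such cells show that $\mathbb EN_B(\lambda^j/5)\ge4^{n-j}/16$ for large $j$. The mean box number, with $n\to\infty$ taken before $\ell\to\infty$, therefore has the exponent
$$
d(q)=\frac{\ln4}{\ln\lambda(q)}, \tag{6}
$$
read as $\infty$ when $\lambda=1$.

## 3 Random walks with a trap on an arbitrary node

The walker steps to a uniformly chosen neighbor. Let $T_i$ be its mean time from $i$ to the trap $v$, and let $\langle T\rangle_v=\sum_iT_i/(N-1)$.

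We use the standard electrical description [14]. Let $g_v$ be the inverse of the Laplacian with row and column $v$ removed, extended by zero at $v$. Its entries are nonnegative, and $T_i=\sum_jg_v(i,j)k_j$. For a nonnegative *load* $\mu$ on the nodes, put $Q_v(\mu)=\mu^{\mathsf T}g_v\mu$. With $\mathbf k$ the vector of degrees,
$$
Q_v(\mathbf 1)\le(N-1)\langle T\rangle_v\le Q_v(\mathbf k). \tag{7}
$$

Dirichlet's principle reads
$$
Q_v(\mu)=\max_{f\ge0,\ f(v)=0}\frac{\big(\sum_i\mu_if(i)\big)^2}{\mathcal E(f)},\qquad
\mathcal E(f)=\sum_{\text{edges }ij}\big(f(i)-f(j)\big)^2. \tag{8}
$$
By Thomson's principle, $Q_v(\mu)$ is also the least energy of a flow that carries the load to $v$. The square root of the energy is a norm on flows. Writing $|\mu|$ for the total load and $R(v,w)$ for effective resistance, we obtain
$$
\sqrt{Q_v(\mu)}\le\sqrt{Q_w(\mu)}+|\mu|\sqrt{R(v,w)}. \tag{9}
$$

We need two estimates for edge-replacement networks. Let $\mathcal R(c)$ and $\mathcal C(c)$ be the sums of the terminal resistances and of the terminal conductances of the children of a cell $c$. For $v$ of level $j$, let $c_j\subset\dots\subset c_n$ be the cell defining its level and the ancestors of that cell. Then
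$$
\sqrt{Q_v(\mathbf k)}\le2\sum_{i=1}^nm^i\Big(\sum_{c\text{ of height }i}\mathcal R(c)\Big)^{1/2}+2m^n\Big(\sum_{i=j}^n\mathcal R(c_i)\Big)^{1/2}, \tag{10}
$$
$$
Q_v(\mathbf 1)\ge m^{2n-4}/\mathcal C(c_j). \tag{11}
$$

To prove (10), let each edge own one unit of load at each end. In step $i=1,\dots,n$, every cell of height $i$ moves its $2m^i$ units from the terminals of its children to one of its own terminals. If we route along a spanning tree of the generator, each child carries a current of at most $2m^i$. This gives the first term. The second follows from (9) and the triangle inequality for resistance.

To prove (11), set $f(v)=0$ and $f=1$ at all other terminals of cells of height $j-1$, and extend harmonically. Only children of $c_j$ touch $v$, so $\mathcal E(f)\le\mathcal C(c_j)$. At least a fraction $1/m$ of the cells of height $j-1$ avoid $v$, so $f=1$ on at least $m^{n-2}$ nodes.

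### 3.1 Average trapping time for general fractal scale-free networks

**Bounds.** Consider any network satisfying (1) and (2). Taking $f=1$ away from $v$ in (8) gives
$$
\langle T\rangle_v\ge(N-1)/k_v\gtrsim N^{1-a}.
$$

Next take $f=\operatorname{dist}(v,\cdot)$, for which $\mathcal E(f)\le M$. Some node is at least half a diameter from $v$. The ball around it with radius a quarter of the diameter has $\gtrsim N$ nodes, and $f\gtrsim N^{1/d}$ there. Hence $\langle T\rangle_v\gtrsim N^{2/d}$.

Finally, $T_i\le2M\,R(i,v)\le2M\operatorname{diam}$. Together these give
$$
N^{\theta_-}+N/k_v\ \lesssim\ \langle T\rangle_v\ \lesssim\ N^{\theta_+}. \tag{12}
$$

**Skeletons.** We claim that a skeleton with parameter $\theta$ and $N_S$ nodes has
$$
Q_A(\mathbf k)\asymp N_S^{1+\theta}. \tag{13}
$$

For $\theta>\theta_-$, insert (3) into (10) and (11). The first sum in (10) is of order $m^{n/2}\sum_im^{\theta i/2}$, which is dominated by its last term. For a node $v$ of level $j$ we obtain
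$$
m^{2n+zj}\lesssim Q_v(\mathbf 1)\le Q_v(\mathbf k)\lesssim m^{2n}\sum_{i=j}^nm^{zi}. \tag{14}
$$
The hub $A$ is an initial node, so $j=n$ and (13) follows.

For $\theta=\theta_-$, the lower bound follows from (7) and (12). For the upper bound, move the load in three stages.

1. Each hub other than $A$ sends one unit along each of its edges. Each inner tree node spreads its load evenly over the leaves below it. All edge currents are bounded, so the energy is $O(V)$. Each lattice node now has a bounded load.
2. Each line carries its load to $t=0$. The energy is $O(2^h2^{3n})=O(V^{1+2/d})$.
3. The load climbs the tree to depth $h'$ and passes to $A$. Each node at depth $i\ge h'$ forwards $O(V2^{-i})$ units, so the energy is $O(V^22^{-h'})=O(V^{1+1/d}+V^{2-a})$.

Each energy is $O(V^{1+\theta_-})$, which proves (13).

**Prescribed degrees.** In $S'$, all current from $S$ to $v$ passes through $A$. Thus $g_v(i,j)=g_A(i,j)+2/k'$ for $i,j\in S$, which gives the lower bound in
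$$
Q_v^{S'}(\mathbf k)\asymp N^{1+\theta}+N^2/k_v. \tag{15}
$$
For the upper bound, route the load of $S$ to $A$ and then evenly along the $k'$ paths.

We pass from $S'$ to $G$ by the usual comparison of energies under bounded changes [14]. Given $f\ge0$ on $S'$ with $f(v)=0$, extend it by $(f(i)+f(j))/2$ inside the piece replacing $ij$. The energy grows by a factor of at most $K^2$. Each piece has an inner node, so $\sum_Gf\ge\frac12\sum_ik_i^{S'}f(i)$. By (8),
$$
Q_v^G(\mathbf 1)\gtrsim Q_v^{S'}(\mathbf k).
$$

Conversely, let $f\ge0$ on $G$ with $f(v)=0$, and let $\mathcal E_e$ be its energy in the piece replacing $e$. On that piece, $f$ varies by at most $\sqrt{K\mathcal E_e}$. Therefore $\mathcal E_{S'}(f)\le K\mathcal E_G(f)$, and Cauchy–Schwarz gives
$$
\sum_{i\in G}k_i^Gf(i)\lesssim\sum_{i\in S'}k_i^{S'}f(i)+\sqrt{N\mathcal E_G(f)} .
$$
Hence $Q_v^G(\mathbf k)\lesssim Q_v^{S'}(\mathbf k)+N$. Combining these comparisons with (7) and (15) gives our main result.

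**Theorem 1.** *Fix $\gamma>2$ and $d>1$.*

*(i) Every node of a $d$-fractal scale-free network satisfies (12).*

*(ii) Let $\theta\in[\theta_-,\theta_+]$. For all large $N$, every admissible degree sequence and every choice of $v$, there is a simple connected $d$-fractal network with exactly these degrees and*
$$
\langle T\rangle_v\asymp N^\theta+N/k_v .
$$
*The constants here and in (2) depend only on $\gamma,d,\theta,\delta$ and the constants in (1).*

#### Result analysis

For $k_v\asymp N^\alpha$ with $0\le\alpha\le a$, Theorem 1 gives the interval stated in the Introduction, including both endpoints. Now compare dimensions $d<d'$ at the same degree sequence and trap. The larger dimension guarantees a smaller exponent if and only if
$$
1+1/d'<2/d .
$$
This never happens when $d\ge2$. In that case there is always a pair in which the network of larger dimension is slower by a power of $N$. The question of [3] thus has a negative answer, for hubs and non-hub nodes alike.

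A reversal already occurs among flowers if their rules are alternated, in the manner of the mixed flowers of [15]. Compare the $(2,8)$-flower with the network that alternates $(1,9)$ and $(5,5)$. They have the same degree sequence and no triangles. Two rounds multiply the number of edges by 100. They multiply the terminal distance by 4 and 5, respectively, and the resistance by $2.56$ and $2.25$. The argument of Section 2.2 and Eq. (14) then give:

| Network | $d$ | $\theta$ at an initial node |
|---|---|---|
| $(2,8)$-flower | $\ln100/\ln4\approx3.32$ | $\log_{10}16$ |
| alternating $(1,9)$ and $(5,5)$ | $\ln100/\ln5\approx2.86$ | $\log_{10}15$ |

The exponents in Theorem 1 do not rely on a special treatment of one node. Let $\theta>\theta_-$ and $\theta\ne1$, and carry out Section 2.3 without marking a trap. Then *all* nodes of the resulting network satisfy
$$
\langle T\rangle_v\asymp
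\begin{cases}
N\,k_v^{-(\gamma-1)(1-\theta)},&\theta<1,\\
N^\theta,&\theta>1.
\end{cases} \tag{16}
$$
This is the degree dependence found in [7], here realized for any admissible sequence.

For skeleton nodes, (14) and the comparison of energies give (16), except for the lower bound when $\theta>1$. For that bound, choose a cell of height $n-1$ that does not have $v$ as an inner node, and a child that avoids its terminals. Set $f=1$ at the terminals of this child and $f=0$ at all other terminals of cells of height $n-2$. The harmonic extension has energy $\lesssim N^{-z}$ and equals 1 on $\gtrsim N$ nodes. The remaining nodes of $G$ have bounded degree and lie within bounded distance of the skeleton, so (9) and (12) cover them.

### 3.2 Average trapping time for hybrid networks

The backward equations in [3] replace the actual proportion of squares around each node by $q$. This amounts to giving every generator its mean conductance. We keep the fluctuations instead. Write
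$$
\bar r=\mathbb ER_1=1-q/4,\qquad \bar c=\mathbb EC_1=1+q/3 .
$$

**Resistance growth.** We first show that $\rho$ governs both $R_n$ and $C_n$. Resistance exponents of this kind were established for percolation on hierarchical lattices in [9,16]. For $H_n$, a short moment argument suffices.

By (5) and Jensen's inequality for the reciprocal,
$$
\mathbb ER_n\le\bar c\,\mathbb ER_{n+1},\qquad \mathbb EC_n\le\bar r\,\mathbb EC_{n+1}.
$$
Let $s$ and $t$ be the resistances of the two branches of $H_{n+1}$. Then $R_{n+1}^2=(st)^2/(s+t)^2\le st/4$. The branches are independent given the first generator, so
$$
\mathbb ER_{n+1}^2\le\bar r(\mathbb ER_n)^2\le\bar r\bar c^{\,2}(\mathbb ER_{n+1})^2\le\tfrac43(\mathbb ER_{n+1})^2 .
$$

By the inequality between harmonic and geometric means, $x\ge2$ independent copies of $H_n$ in series have a conductance with $L^2$ norm at most $\mathbb EC_n/x$. Suppose that $\|C_n\|_2\le\frac43\mathbb EC_n$, as holds for $n=0$. Then
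$$
\mathbb EC_{n+1}^2\le\Big[q\big(\tfrac43+\tfrac13\big)^2+1-q\Big](\mathbb EC_n)^2
\le(1+2q)\bar r^{\,2}(\mathbb EC_{n+1})^2\le\tfrac{27}{16}(\mathbb EC_{n+1})^2 .
$$
Since $27/16<16/9$, the supposition holds for all $n$. In both displays, the last step uses that the coefficient increases with $q\in[0,1]$.

By Paley–Zygmund, the probabilities of $\{R_n>\mathbb ER_n/8\}$ and $\{C_n>\mathbb EC_n/8\}$ sum to at least $\frac{49}{64}(\frac34+\frac9{16})>1$. The two events therefore intersect. As $R_nC_n=1$, we get $1\le\mathbb ER_n\,\mathbb EC_n\le64$. The growth rate of $\mathbb EC_n$ is thus $1/\rho$. Both rates are infima, so
$$
\rho^n\le\mathbb ER_n\le64\rho^n,\qquad \rho^{-n}\le\mathbb EC_n\le64\rho^{-n}. \tag{17}
$$
In particular, $3/4\le1/\bar c\le\rho\le\bar r$.

**Trapping time.** Let $v$ have level $j$, and assume $q>0$ or $j=n$. Insert (17) into (10), using Minkowski's inequality, and into the reciprocal of (11). This gives
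$$
\mathbb E\langle T\rangle_v\lesssim N\rho^j,\qquad \mathbb E\big[1/\langle T\rangle_v\big]\lesssim1/(N\rho^j). \tag{18}
$$
Put $\theta(q)=1+\log_4\rho(q)$. Jensen's inequality and $k_v=2^j$ give $\mathbb E\langle T\rangle_v\asymp Nk_v^{-2(1-\theta(q))}$. At an initial node, Markov's inequality and the Borel–Cantelli lemma show that, almost surely,
$$
n^{-2}\le\langle T\rangle_v/N^{\theta(q)}\le n^2\quad\text{for all large }n .
$$

**Comparison with the reported exponent.** The exponent in [3] corresponds to $\rho=1/\bar c$. Let $0<q<1$, and condition on the first generator being a diamond. Two cells in series have conductance $c_1c_2/(c_1+c_2)\le(c_1+c_2)/4$, with strict inequality when $c_1\ne c_2$. This event has positive probability, so $\mathbb EC_2<\bar c^{\,2}$. The same inequality for the two branch resistances gives $\mathbb ER_2<\bar r^{\,2}$. By (17),
$$
1/\bar c<\rho<\bar r .
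$$

The discrepancy is already of first order in $q$. At $q=0$, every cell has resistance 1. Each of the $4^g$ edges of $H_g$ carries $2^{-g}$ of the unit current. By symmetry and Foster's theorem [14], the effective resistance across such an edge is
$$
\sigma_g=(N_g-1)/4^g\longrightarrow 2/3,
$$
where $N_g$ is the number of nodes of $H_g$.

A single square at that edge raises its conductance by $1/3$. By the rank-one update formula for the inverse Laplacian, the terminal resistance becomes $1-4^{-g}/(3+\sigma_g)$. Summing over the possible positions of the square gives
$$
\frac{d\,\mathbb ER_n}{dq}\Big|_{0}=-\sum_{g<n}\frac1{3+\sigma_g},\qquad
\frac{d\,\mathbb EC_n}{dq}\Big|_{0}=\sum_{g<n}\frac1{3+\sigma_g-4^{-g}} .
$$
By (17), $-\frac1n\ln\mathbb EC_n\le\ln\rho\le\frac1n\ln\mathbb ER_n$, and all three terms vanish at $q=0$. Divide by $q$, let $q\downarrow0$, and then let $n\to\infty$. Both bounds tend to $-3/11$, so
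$$
\ln\rho=-\tfrac3{11}q+o(q).
$$
The formula of [3] would give the coefficient $-1/3$.

**Dependence on $q$.** Rewiring four given cells from a diamond into a square can increase their resistance, so a pointwise comparison fails. We compare averages of concave functions instead.

Place numbers $0<r_1\le r_2\le r_3\le r_4$ in uniformly random order on the four edges. Let $X$ and $Y$ be the terminal resistances of the square and the diamond, or else their terminal distances. We claim that, for every nondecreasing concave $\phi$,
$$
\mathbb E\phi(X)\le\mathbb E\phi(\tfrac34Y). \tag{19}
$$

The variable $X$ has four equally likely values $x_1\le\dots\le x_4$, and $Y$ has three, $y_1\le y_2\le y_3$. Write $X$ and $\frac34Y$ as increasing lists of twelve equally likely values. By weak majorization [17], (19) holds if each partial sum of the first list is at most that of the second. The first partial sums are convex in the index, and the second are linear between multiples of four. It thus suffices to check
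$$
3x_1+x_2\le3y_1,\qquad 3x_1+3x_2+2x_3\le3(y_1+y_2),\qquad \sum_ix_i\le\sum_iy_i. \tag{20}
$$

For resistances, multiply all values by $\Sigma=\sum_i r_i$. Then $x_i=r_i(\Sigma-r_i)$ and $y_i=(r_1+r_{i+1})(\Sigma-r_1-r_{i+1})$. Both totals equal $2\sum_{i<j}r_ir_j$, and
$$
3y_1-3x_1-x_2=2r_2(r_3+r_4-2r_1)\ge0,
$$
$$
x_3+3x_4-3y_3=r_3(r_2+r_4-2r_1)+3r_1(r_4-r_2)\ge0 .
$$
Because the totals agree, the second line is the middle inequality of (20).

For distances, the values are
$$
x=\big(r_1,\ r_2,\ r_3,\ \min\{r_4,r_1+r_2+r_3\}\big),
$$
$$
y=\big(r_1+r_2,\ r_1+r_3,\ \min\{r_1+r_4,r_2+r_3\}\big).
$$
The first two inequalities in (20) are immediate, and the third is $x_4\le r_1+y_3$. This proves (19). By conditioning on the unordered values, it also holds for independent, identically distributed inputs.

For a cell $c$ of positive height, let $\psi_c(r)$ be the terminal resistance of $H_n$ when $c$ is replaced by a resistor $r$. This function is nondecreasing and concave, and it depends only on choices outside $c$. Let $X_c$ and $Y_c$ be the resistances of $c$ when its children are wired as a square and as a diamond. Differentiating the product measure, as in Russo's formula, gives
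$$
-\frac{d}{dq}\mathbb ER_n=\sum_c\Delta_c,\qquad \Delta_c=\mathbb E\big[\psi_c(Y_c)-\psi_c(X_c)\big]. \tag{21}
$$

By (19) and concavity,
$$
\Delta_c\ge\mathbb E\big[\psi_c(Y_c)-\psi_c(\tfrac34Y_c)\big]\ge\tfrac14\mathbb E\big[Y_c\psi_c'(Y_c)\big].
$$
As a function of $1/r$, $\psi_c$ is the reciprocal of a positive concave function, and so it is convex. Hence $\psi_c(\frac43r)-\psi_c(r)\ge\frac14r\psi_c'(r)$. Applying (19) to $\phi(r)=\psi_c(\frac43r)$ gives
$$
\Delta_c\ge\mathbb E\big[\psi_c(\tfrac43X_c)-\psi_c(X_c)\big]\ge\tfrac14\mathbb E\big[X_c\psi_c'(X_c)\big].
$$

Average these two bounds with weights $1-q$ and $q$. The result is $\Delta_c\ge\frac14\mathbb E[R_c\psi_c'(R_c)]$, where $R_c$ is the actual resistance of $c$. By Euler's identity for homogeneous functions, the terms $R_c\psi_c'(R_c)$ sum to $R_n$ over the cells of any one height. There are $n$ positive heights, so
$$
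\frac{d}{dq}\ln\mathbb ER_n\le-\frac n4 .
$$
We integrate in $q$, divide by $n$, and let $n\to\infty$ to obtain the corresponding bound for $\ln\rho$.

Formula (21) also holds for distances, and its terms are nonnegative by (19). Thus $\lambda(q)$ is nonincreasing, and $d(q)$ is nondecreasing by (6). We have proved the following.

**Theorem 2.** *For a trap at an initial node of $H_n$, the ratio $\ln\langle T\rangle_v/\ln N$ converges almost surely to $\theta(q)$. For $q>0$, every node $v$ has $\mathbb E\langle T\rangle_v\asymp Nk_v^{-2(1-\theta(q))}$. Moreover:*

*(i) For $0<q<1$,*
$$
\log_4\frac{12}{3+q}<\theta(q)<\log_4(4-q).
$$

*(ii) As $q\downarrow0$,*
$$
\theta(q)=1-\frac{3q}{11\ln4}+o(q).
$$

*(iii) For $0\le q<q'\le1$,*
$$
\theta(q')\le\theta(q)-\frac{q'-q}{4\ln4},\qquad d(q')\ge d(q).
$$

Part (i) shows that the exponent in [3] is correct only at $q=0$ and $q=1$. Part (iii) shows that, of two hybrid networks with different fractal dimensions, the one with the larger dimension has the strictly smaller trapping exponent.

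## 4 Conclusions

We have determined how far the fractal dimension constrains trapping on scale-free networks with $\gamma>2$ and mean degree above two. Together with the degree of the trap, it confines the exponent to an explicit interval. Every point of that interval occurs for every admissible degree sequence, so knowing all the other degrees does not narrow it. The monotone relation proposed in [3] therefore fails in general. It does hold along the hybrid family, although the formula on which it was based is a mean-field approximation. We have not found a closed form for the true hybrid exponent when $0<q<1$.

## References

1. A.-L. Barabási, R. Albert, Science **286**, 509 (1999).
2. C. Song, S. Havlin, H. A. Makse, Nature **433**, 392 (2005).
3. Z. Zhang, Y. Yang, S. Gao, *Role of fractal dimension in random walks on scale-free networks*, arXiv:1110.3388 (2011).
4. H. D. Rozenfeld, S. Havlin, D. ben-Avraham, New J. Phys. **9**, 175 (2007).
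5. Z. Zhang, S. Zhou, T. Zou, L. Chen, J. Guan, Phys. Rev. E **79**, 031110 (2009).
6. V. Tejedor, O. Bénichou, R. Voituriez, *Global mean first-passage times of random walks on complex networks*, arXiv:0909.0657 (2009).
7. S. Hwang, D.-S. Lee, B. Kahng, Phys. Rev. Lett. **109**, 088701 (2012).
8. K. Yakubo, G. Shimojo, J. Yamamoto, *Random walks on bifractal networks*, arXiv:2407.16183 (2024).
9. Z. Neroli, *Iterated Graph Systems (I): random walks and diffusion limits*, arXiv:2603.13798 (2026).
10. M. T. Barlow, Rev. Mat. Iberoam. **20**, 1 (2004).
11. T. J. Laakso, Geom. Funct. Anal. **10**, 111 (2000).
12. P. Erdős, T. Gallai, Mat. Lapok **11**, 264 (1960).
13. I. Galis, O. Gurel-Gurevich, Y. Peled, *Effective Resistance in Random Hierarchical Networks*, arXiv:2612.15319 (2026).
14. R. Lyons, Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).
15. C. T. Diggans, E. M. Bollt, D. ben-Avraham, *Stochastic and mixed flower graphs*, arXiv:2001.05041 (2020).
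16. Z. Neroli, *Iterated Graph Systems (III): Alexander–Orbach conjecture on hierarchical lattices*, arXiv:2610.16875 (2026).
17. A. W. Marshall, I. Olkin, B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd edn. (Springer, 2011).
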